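# Induced-Gravity Inflation in No-Scale Supergravity: Classification, a Lower Bound on $r$ and Confrontation with ACT & SPT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all the ways in which the symmetry-fixed superpotential of induced-gravity inflation can be combined with the no-scale inflaton manifold in Supergravity (SUGRA). The models are labelled by conformal maps, and the known prediction $n_{\rm s}\simeq0.963$, $r\simeq0.004$ belongs to just one of them. With a fixed completion for the non-inflaton field, every model has a non-negative potential, a globally stable inflationary trough and a Planckian cut-off. In the slow-roll approximation, every model also obeys the optimal bound $r\geq1.05\cdot10^{-3}$ for 52 e-foldings, and an upper bound on the running of $n_{\rm s}$. A weaker bound on $r$ holds for variable curvature. A one-parameter member of the class gives $n_{\rm s}\simeq0.970-0.971$ and $r\simeq0.011-0.031$ as its parameter varies from $1/4$ to $2$. It fits the present data with the prefactor $(-3)$ of the Kähler potential intact and with no small coefficient adjusted to obtain $n_{\rm s}$.

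## 1. Introduction

In *induced-gravity inflation* (IGI) [1] one field both drives inflation and generates the Planck mass. Such models can remain perturbative up to the Planck scale despite a strong coupling to gravity [2]. Pallis [3] embedded IGI in *Supergravity* (SUGRA) and found a spectral index $n_{\rm s}\simeq0.963$ and a tensor-to-scalar ratio $r\simeq0.004$ in the no-scale case. Other values required leaving that geometry. A quartic coefficient $k_{S\Phi}$ was adjusted to fit $n_{\rm s}$, and the prefactor $-3$ of the Kähler potential was changed to $-3(1+n)$, with $n\simeq-0.04$, to raise $r$.

The data now prefer a larger $n_{\rm s}$ [4]. The recent IGI model of Ref. [5] reaches $n_{\rm s}\simeq0.972$ without such tuning, but it has $r\lesssim10^{-4}$ and a subplanckian cut-off. The no-scale deformations of Ref. [6] use a parameter within about $10^{-4}$ of unity (see also Ref. [7]). Good fits are also given by a linear non-minimal coupling [8] and by polynomial attractors [9, 10]. In the latter the potential is a free input, and $r$ can be arbitrarily small even at fixed Kähler curvature [9].

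Here we keep the superpotential of Ref. [3] and treat all the no-scale Kähler potentials at once. Our key observation is that induced gravity makes the F term a *univalent*, i.e. one-to-one, holomorphic function on the inflaton manifold. This controls the stability, the cut-off and the observables of the whole class. We borrow the strip coordinates of Ref. [11] and a stabilization mechanism from Refs. [12, 13]. Univalence has been used to bound transport coefficients and scattering amplitudes [14], but we know of no earlier application to inflationary observables.

The models are classified in Sec. 2 and their potential is studied in Sec. 3. Sec. 4 contains the bounds and the fit, Sec. 5 treats the *ultraviolet* (UV) cut-off, and Sec. 6 concludes. We set $m_{\rm P}=1$. A star means complex conjugation, a comma a partial derivative, and a hat an *Einstein frame* (EF) quantity.

## 2. Embedding IGI in No-Scale SUGRA

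We use an inflaton superfield $\Phi$ and a stabilizer $S$. An $R$ symmetry carried by $S$ and the symmetry $\Phi\to-\Phi$ fix the renormalizable superpotential [3],

$$W=\frac{\lambda}{c_R}S\left(\Omega_{\rm H}-\frac12\right)=\frac m2\,S\,(X-1),\qquad X=2\Omega_{\rm H}=2c_R\Phi^2,\qquad m=\frac{\lambda}{c_R}.\tag{2.1}$$

The Kähler potential $K$ respects the same symmetries, so it depends on $X$, $X^*$ and $|S|^2$. We let $X$ range over a domain $\mathcal D$ containing the vacuum $X=1$, and take $\mathcal D$ and $K$ to be symmetric under $X\to X^*$. We define *no-scale IGI* by three properties of the no-scale model of Ref. [3]:

**(a)** The frame function is $\Omega=-3e^{-K/3}=-3F(X,X^*)+|S|^2+O(|S|^4)$, with $F$ smooth and positive on $\mathcal D$.

**(b)** Gravity is induced by $\Omega_{\rm H}$: the *Jordan frame* Planck mass squared $F$ equals $X$ for real $X$.

**(c)** The inflaton manifold is $SU(1,1)/U(1)$. That is, $\mathcal D$ with the metric $ds^2=2K_{0,XX^*}|dX|^2$, where $K_0=-3\ln F$, is complete and simply connected, with Gaussian curvature $-\kappa^2=-2/3$.

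To solve these conditions, note that $X\to X^*$ is a reflection of the hyperbolic plane. The real points of $\mathcal D$ therefore form one complete geodesic, and by (b) they are positive. In particular $0\notin\mathcal D$. By (c) there is a holomorphic isometry $\chi(X)=\rho+i\vartheta$ of $\mathcal D$ onto the strip

$$|\vartheta|<\frac\pi2,\qquad ds^2=\frac{|d\chi|^2}{\kappa^2\cos^2\vartheta}.\tag{2.2}$$

We choose it to be real and increasing on the real axis, with $\chi(1)=0$.

Both $K_0$ and $-3\ln\cos\vartheta$ are Kähler potentials for this metric, so $\ln\left(F/(|X|\cos\vartheta)\right)$ is harmonic. It vanishes on the real axis by (b), and its normal derivative vanishes there by the reflection symmetry. Hence it vanishes identically:

$$\boxed{F=|X|\cos\left({\rm Im}\,\chi(X)\right).}\tag{2.3}$$

Conversely, take any symmetric, simply connected domain that contains $1$ and omits $0$. Its Riemann map onto the strip, normalized as above, defines through Eq. (2.3) a function $F$ obeying (a)–(c). This completes the classification.

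The $O(|S|^4)$ terms do not affect the motion at $S=0$, but they are needed to stabilize $S$. We take

$$K=-3\ln F+\ln(1+u),\qquad u=|S|^2/F,\tag{2.4}$$

which satisfies (a). This combines the spherical stabilizer of Ref. [12] with the rescaling of the quartic term by the frame function in Ref. [13]. Setting $\tilde S=S/\sqrt X$ and performing a Kähler transformation, we obtain

$$\tilde K=-3\ln\cos\vartheta+\ln\left(1+\frac{|\tilde S|^2}{\cos\vartheta}\right),\qquad \tilde W=\frac m2\,\tilde S\,U(\chi),\qquad U=1-\frac1X .\tag{2.5}$$

This has the form used in Ref. [11], where the function in the superpotential is arbitrary. Here $U$ is a Möbius transform of the coordinate $X$. It is therefore *holomorphic and univalent on the entire strip*, real on the real axis, and zero at $\chi=0$.

Three examples will be needed. The map $\chi=\ln X$ gives $F=\Omega_{\rm H}+\Omega_{\rm H}^*$, the no-scale model of Ref. [3]. The plane slit along the negative axis gives

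$$\chi=\tfrac12\ln X,\qquad F=c_R|\Phi|(\Phi+\Phi^*)\quad\text{for}\quad{\rm Re}\,\Phi>0.\tag{2.6}$$

Finally, for $\beta\geq0$ we may take

$$\chi=\ln X+\beta(X-1),\qquad F=\Omega_{\rm H}\,e^{\beta(\Omega_{\rm H}-\Omega_{\rm H}^*)}+\Omega_{\rm H}^*\,e^{-\beta(\Omega_{\rm H}-\Omega_{\rm H}^*)}.\tag{2.7}$$

To see that the last map is admissible, consider it on the half-plane ${\rm Re}\,X>0$. There ${\rm Re}\,\chi_{,X}>0$, so integration along straight segments shows that $\chi$ is one-to-one. On the imaginary axis $|\vartheta|\geq\pi/2$, and $|\chi|\to\infty$ as $X\to0$ or $\infty$. The image thus has no boundary point inside the strip. Since it contains $0$, it covers the strip, and we take $\mathcal D$ to be the preimage of the strip.

## 3. Inflationary Set-up

We compute the potential and prove the stability of the inflationary trough in Sec. 3.1. The constraints that we impose are listed in Sec. 3.2.

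### 3.1 Inflationary Potential

The EF potential is $\widehat V=e^G(K^{\alpha\bar\beta}G_{,\alpha}G_{,\bar\beta}-3)$ with $G=K+\ln|W|^2$. At $S=0$ it reduces to

$$\widehat V_0=\frac{m^2|X-1|^2}{4F^2}=\frac{m^2|U|^2}{4\cos^2\vartheta}.\tag{3.1}$$

For $S\neq0$ we define $p=u/(1+u)$ and $\omega=dS/S+\partial K_0/3$, where $\partial$ is the holomorphic differential. Eq. (2.4) gives

$$K_{\alpha\bar\beta}dz^\alpha dz^{*\bar\beta}=\left(1+\frac p3\right)\frac{3|d\chi|^2}{4\cos^2\vartheta}+p(1-p)|\omega|^2,\tag{3.2}$$

together with $\partial G=(1+p)\,\omega+\partial\ln\widehat V_0$ and $e^G=u(1+u)\widehat V_0$. The metric is positive and diagonal in the basis $(d\chi,\omega)$, so the exact potential is

$$\widehat V=(1+u)(1+u+4u^2)\,\widehat V_0+\frac{m^2u(1+u)^2}{3+4u}\left|U_{,\chi}-iU\tan\vartheta\right|^2.\tag{3.3}$$

It is non-negative. Univalence implies that $U$ has one zero and $U_{,\chi}$ has none. Hence $\widehat V$ vanishes only at the supersymmetric vacuum $S=0$, $X=1$, where $F=1$ and Einstein gravity is recovered.

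Inflation takes place along the trough $S=\vartheta=0$. There we write $\Phi=\phi/\sqrt2$ and $X=x=c_R\phi^2$. The canonical inflaton and its potential are

$$\widehat\phi=\rho/\kappa,\qquad \widehat V_{\rm IG}=3\widehat H^2=m^2U^2/4.\tag{3.4}$$

With a prime denoting $d/d\widehat\phi$, we define

$$\sigma=\frac{\widehat V_{\rm IG}'}{\widehat V_{\rm IG}}=\frac{2U'}U,\qquad h=\frac{U''}{U'},\qquad j=\frac{U'''}{U'},\qquad\text{so that}\qquad\sigma'=\sigma h-\frac{\sigma^2}2.\tag{3.5}$$

We now use Robertson's theorem [15]:

*Let $f(z)=z+O(z^2)$ be holomorphic for $|z|<1$, and real if and only if $z$ is real. Then $f(z)=\int_{-1}^1z\,(1-2tz+z^2)^{-1}d\mu(t)$ for some probability measure $\mu$.*

The variable $z=\tanh(\chi/2)$ maps the strip onto the unit disk. The function $f=U/(2b)$, with $b=U_{,\chi}(0)>0$, meets the hypothesis. Indeed, if $f(z)$ is real then $f(z)=f(z^*)$, and univalence gives $z=z^*$. Since $z+1/z=2\coth\chi$, we find

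$$U=b\sinh\chi\int\frac{d\mu(t)}{C_t},\qquad U_{,\chi}=b\int\frac{d\mu(t)}{C_t^2},\qquad C_t=\cosh\chi-t\sinh\chi.\tag{3.6}$$

On the real axis $C_t>0$, and $\tau=C_{t,\chi}/C_t$ obeys $|\tau|\leq1$ and $\tau_{,\chi}=1-\tau^2$. Let $\langle\cdot\rangle$ be the average with normalized weight proportional to $d\mu/C_t^2$. Differentiating Eq. (3.6) gives $h=-2\kappa\langle\tau\rangle$ and $j=\kappa^2(6\langle\tau^2\rangle-2)$. Since $\langle\tau\rangle^2\leq\langle\tau^2\rangle\leq1$, we conclude that

$$|h|\leq2\kappa\qquad\text{and}\qquad j-\tfrac32h^2\geq-2\kappa^2.\tag{3.7}$$

Off the axis we have

$$C_t(\rho+i\vartheta)=C_t(\rho)\,(\cos\vartheta+i\tau\sin\vartheta),\qquad\text{whence}\qquad{\rm Re}\,\frac1{C_t(\rho+i\vartheta)}\geq\frac{\cos\vartheta}{C_t(\rho)}.\tag{3.8}$$

Insert this into Eq. (3.6) and use $|\sinh\chi|^2=\sinh^2\rho+\sin^2\vartheta$. The resulting factor $\cos^2\vartheta$ in $|U|^2$ cancels the denominator in Eq. (3.1). For $\rho\neq0$, Eq. (3.3) then yields

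$$\widehat V(\rho,\vartheta,S)\ \geq\ \widehat V_{\rm IG}(\rho)\left(1+\frac{\sin^2\vartheta}{\sinh^2\rho}\right)(1+u)^2.\tag{3.9}$$

In every model, therefore, the trough is the *absolute* minimum of the potential at fixed inflaton value.

The masses along the trough are collected in Table 1 (cf. Ref. [16]). That of $S$ follows from the term of Eq. (3.3) linear in $u$, and that of the spinors from $\tilde W_{,\tilde S\chi}$. For $\vartheta$, note that $\ln\widehat V_0$ differs from $2K_0/3$ by a harmonic function away from the vacuum, so its Laplacian is $4/3$. On the geodesic $\vartheta=0$ this reads $\sigma'+\widehat m_\vartheta^2/\widehat V_{\rm IG}=4/3$. Eqs. (3.5) and (3.7) then give $\widehat m_\vartheta^2\geq\widehat V_{\rm IG}(2\kappa-|\sigma|)^2/2$.

| Fields | Mass squared | Lower bound |
|---|---|---|
| 1 real scalar, $\vartheta$ | $(4/3-\sigma')\widehat V_{\rm IG}$ | $4\widehat H^2\left(1-\sqrt{3\widehat\epsilon}/2\right)^2$ |
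| 1 complex scalar, $S$ | $(2+\widehat\epsilon)\widehat V_{\rm IG}$ | $6\widehat H^2$ |
| 2 Weyl spinors | $\widehat\epsilon\,\widehat V_{\rm IG}$ | |

*Table 1: Spectrum along the trough for any $\chi(X)$, with $\widehat\epsilon=\sigma^2/2$.*

The non-inflaton scalars are heavier than $\widehat H$ whenever $\widehat\epsilon<1/3$, so the single-field treatment applies. No mass is parametrically larger than $\widehat H$. The Coleman–Weinberg correction is thus of order $\widehat H^4\ll\widehat V_{\rm IG}$, and we neglect it.

### 3.2 Inflationary Requirements

We work at leading order in the slow-roll expansion, as in Ref. [3]. By Eq. (3.4), its parameters are

$$\widehat\epsilon=\frac{\sigma^2}2,\qquad\widehat\eta=\frac{\widehat V_{\rm IG}''}{\widehat V_{\rm IG}}=\frac{\sigma^2}2+\sigma h,\qquad\widehat\xi=\frac{\widehat V_{\rm IG}'\widehat V_{\rm IG}'''}{\widehat V_{\rm IG}^2}=\sigma^2j+\frac32\sigma^3h.\tag{3.10}$$

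**3.2.1** IGI ends at $\widehat\phi_{\rm f}$, where $\widehat\epsilon=1$. The pivot scale $0.05/{\rm Mpc}$ leaves the horizon at $\widehat\phi_\star>\widehat\phi_{\rm f}>0$, and the number of e-foldings in between is

$$\widehat N_\star=\int_{\widehat\phi_{\rm f}}^{\widehat\phi_\star}\frac{d\widehat\phi}\sigma.\tag{3.11}$$

We use $\widehat N_\star=52$, the value found in Ref. [3] for $n=0$ and a reheat temperature of $10^9$ GeV.

**3.2.2** The scalar amplitude $A_{\rm s}=\widehat V_{\rm IG}/(24\pi^2\widehat\epsilon)\simeq2.1\cdot10^{-9}$ at $\widehat\phi_\star$ fixes $m$.

**3.2.3** The other observables are $r=16\widehat\epsilon$, $n_{\rm s}=1-6\widehat\epsilon+2\widehat\eta$ and the running $a_{\rm s}=16\widehat\epsilon\widehat\eta-24\widehat\epsilon^2-2\widehat\xi$, all evaluated at $\widehat\phi_\star$. With $\delta=1-n_{\rm s}$, Eq. (3.10) gives

$$r=8\sigma^2,\qquad\delta=2\sigma^2-2\sigma h,\qquad a_{\rm s}=-\frac r4\left(j-\frac32h^2\right)-\frac34\delta^2+\frac{r\delta}{16}.\tag{3.12}$$

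The combination of *Planck*, ACT, SPT and BICEP/*Keck*, without and with DESI, requires [4]

$$n_{\rm s}=0.9682\pm0.0032,\qquad r<0.034,\tag{3.13a}$$

$$n_{\rm s}=0.9728\pm0.0029,\qquad r<0.035.\tag{3.13b}$$

The errors on $n_{\rm s}$ are at 68% and the limits on $r$ at 95% confidence.

**3.2.4** Following Ref. [3], we also ask that $\phi_\star\leq1$, i.e. $c_R\geq x_\star$.

## 4. Results

We derive bounds for the whole no-scale class in Sec. 4.1 and extend the bound on $r$ to variable curvature in Sec. 4.2. The model of Eq. (2.7) is solved in Sec. 4.3.

### 4.1 General No-Scale Case

Suppose that $|h|\leq q$ along the trough, and set $v=2q/\sigma=q\sqrt{32/r}$. From Eq. (3.5) and $d\widehat N=d\widehat\phi/\sigma$ we get

$$\frac{dv}{d\widehat N}=2q\left(\frac\sigma2-h\right)\leq2q^2\,\frac{1+v}v.\tag{4.1}$$

Multiplying by $v/(1+v)$ and integrating from $v_{\rm f}=\sqrt2\,q$, we obtain

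$$v_\star-\ln(1+v_\star)\leq2q^2\widehat N_\star+\sqrt2\,q-\ln(1+\sqrt2\,q).\tag{4.2}$$

The left-hand side increases with $v_\star$, so this is a lower bound on $r$. For large $\widehat N_\star$ the bound approaches $8/(q\widehat N_\star)^2$.

By Eq. (3.7) we may take $q=2\kappa$, for which the asymptotic bound is $3/\widehat N_\star^2$. For $\widehat N_\star=52$, Eq. (4.2) gives $v_\star<284.2$, and so

$$\boxed{r\geq1.05\cdot10^{-3}}\tag{4.3}$$

in every model of no-scale IGI. For any $\widehat N_\star\leq60$ it gives $r\geq7.9\cdot10^{-4}$.

Inserting Eq. (3.7) into Eq. (3.12) gives two more relations, which do not depend on reheating:

$$\left|1-n_{\rm s}-\frac r4\right|\leq\sqrt{\frac{4r}3},\qquad a_{\rm s}\leq\frac r3-\frac34(1-n_{\rm s})^2+\frac{r(1-n_{\rm s})}{16}.\tag{4.4}$$

For $n_{\rm s}=0.973$, a positive running requires $r>1.6\cdot10^{-3}$. The ACT analysis [17] reports $a_{\rm s}=0.0062\pm0.0052$. If its central value were confirmed, the whole class would be excluded unless $r\geq0.020$.

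The model of Eq. (2.6) has $U=1-e^{-2\kappa\widehat\phi}$, the E-model potential [18] with $\alpha=1/4$. Here $h=-2\kappa$ and $j=4\kappa^2$, so Eq. (4.2) and both relations in Eq. (4.4) become equalities. In particular, Eq. (4.2) is the best possible bound at given $\widehat N_\star$. We do not claim optimality when $\widehat N_\star$ and $n_{\rm s}$ are prescribed together.

### 4.2 Variable-Curvature Case

Now let $K$ be any Kähler potential with the symmetries of Sec. 2. We assume only the following:

- Inflation proceeds along the real axis, where $e^KK^{SS^*}=1/x^2$. Thus $\widehat V_{\rm IG}=m^2U^2/4$ as before.
- The inflaton manifold is complete and simply connected, with curvature between $-\kappa^2$ and $0$ for some $\kappa>0$.

The real axis is again a geodesic, $0\notin\mathcal D$, and $U$ is univalent. If the curvature equals $-\kappa^2$ everywhere, the derivation of Eq. (3.7) is unchanged. We now show that $|h|\leq4\kappa$ in general.

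Rescale lengths so that $\kappa=1$. Let $s$ be the distance from a point $P$ of the trough and $\psi$ the polar angle. The standard comparison theorems [19] give $1/s\leq\Delta s\leq\coth s$ and $dA\leq\sinh s\,ds\,d\psi$. Let $\zeta$ map the ball $s<2$ conformally onto the unit disk, with $\zeta(P)=0$ and $\zeta'(P)>0$. By symmetry, $\zeta$ is real on the trough. Consider

$$w=\ln\frac s{2|\zeta|},\qquad\tilde w=\ln\frac{\tanh(s/2)}{|\zeta|\tanh1}.\tag{4.5}$$

Both functions are bounded near $P$ and vanish at $s=2$. They satisfy

$$0\leq\Delta w\leq\frac{\coth s}s-\frac1{s^2},\qquad\Delta\tilde w\leq0.\tag{4.6}$$

The maximum principle gives $w\leq0\leq\tilde w$. Hence $|\zeta|\geq s/2$ and $\zeta'(P)\leq\frac12\coth1$.

Next we use Green's formula on the disk,

$$w(\zeta_0)=\frac1{2\pi}\int\ln\left|\frac{\zeta-\zeta_0}{1-\zeta_0^*\zeta}\right|\Delta w\,dA.\tag{4.7}$$

At $\zeta_0=0$ the gradient of the logarithm has modulus $1/|\zeta|-|\zeta|\leq2/s-s/2$. Therefore $|w'(P)|\leq I\,\zeta'(P)$, where

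$$I=\int_0^2\left(\frac2s-\frac s2\right)\frac{s\cosh s-\sinh s}{s^2}\,ds=\sum_{l\geq1}\frac{l\,4^{l+1}}{(4l^2-1)(2l+1)!}=0.964\ldots<1.\tag{4.8}$$

Along the trough $s=|\widehat\phi-\widehat\phi(P)|$, so $w'(P)=-\zeta''/(2\zeta')$. Bieberbach's theorem [20] states that a univalent function on the unit disk obeys $|U_{,\zeta\zeta}/U_{,\zeta}|\leq4$ at the origin. It follows that

$$|h|=\left|\zeta'\,\frac{U_{,\zeta\zeta}}{U_{,\zeta}}+\frac{\zeta''}{\zeta'}\right|\leq(4+2I)\,\zeta'(P)<3\coth1<4.\tag{4.9}$$

Restoring $\kappa$, Eq. (4.2) holds with $q=4\kappa$. If the manifold is nowhere more curved than the no-scale one, we obtain $r\geq2.7\cdot10^{-4}$ for $\widehat N_\star=52$. We do not expect this constant to be optimal.

The smaller $r$ of Ref. [5] is consistent with this result, because the field space there is not complete. The theory is singular at a distance $1/\sqrt{c_R}$ from the vacuum, and this distance is also its cut-off.

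### 4.3 $\beta>0$ Case

#### 4.3.1 Analytic Results

For Eq. (2.7) we have $\kappa\widehat\phi=\ln x+\beta(x-1)$ and $U=1-1/x$. Hence

$$\sigma=\frac{2\kappa}{(x-1)(1+\beta x)},\qquad h=-\kappa\frac{1+2\beta x}{(1+\beta x)^2},\qquad j-\frac32h^2=-\frac{\kappa^2(1+4\beta x)}{2(1+\beta x)^4}.\tag{4.10}$$

Since $-\kappa\leq h<0$, we have $-1/3\leq\widehat\eta\leq\widehat\epsilon$ and $\widehat m_\vartheta^2>4\widehat H^2$ throughout IGI. Inflation ends when $(x_{\rm f}-1)(1+\beta x_{\rm f})=2/\sqrt3$. Integrating $d\widehat N/dx=3(x-1)(1+\beta x)^2/(4x)$ gives

$$\widehat N_\star=\frac34\left[\frac{\beta^2x^3}3+\left(\beta-\frac{\beta^2}2\right)x^2+(1-2\beta)x-\ln x\right]_{x_{\rm f}}^{x_\star}.\tag{4.11}$$

Eq. (3.12) and the normalization of $A_{\rm s}$ then yield

$$r=\frac{64}{3(x_\star-1)^2(1+\beta x_\star)^2},\qquad n_{\rm s}=1-\frac r8\,\frac{1+x_\star+2\beta x_\star^2}{1+\beta x_\star},\tag{4.12}$$

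$$a_{\rm s}=\frac{r(1+4\beta x_\star)}{12(1+\beta x_\star)^4}-\frac34\delta^2+\frac{r\delta}{16},\qquad m=\frac{\pi\sqrt{6A_{\rm s}r}\;x_\star}{x_\star-1}.\tag{4.13}$$

For fixed $\beta>0$ and $\widehat N_\star\to\infty$ we find $x_\star\simeq(4\widehat N_\star/\beta^2)^{1/3}$, so that

$$n_{\rm s}\simeq1-\frac4{3\widehat N_\star},\qquad r\simeq\frac{64\,\beta^{2/3}}{3\,(4\widehat N_\star)^{4/3}}.\tag{4.14}$$

The model thus approaches the polynomial attractor with a $1/\widehat\phi$ tail [9], which explains why $n_{\rm s}$ is insensitive to $\beta$. The corrections to Eq. (4.14) matter at $\widehat N_\star=52$, so we use the full expressions below.

#### 4.3.2 Comparison with the Data

Each row of Table 2 can be checked by substituting $x_{\rm f}$ and $x_\star$ into Eqs. (4.11)–(4.13).

| $\beta$ | $x_{\rm f}$ | $x_\star$ | $n_{\rm s}$ | $r$ | $-a_{\rm s}/10^{-4}$ | $m/10^{-5}$ |
|---|---|---|---|---|---|---|
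| 0 | 2.155 | 75.04 | 0.9630 | 0.0039 | 6.9 | 2.2 |
| 1/10 | 1.965 | 19.15 | 0.9694 | 0.0076 | 6.1 | 3.2 |
| 1/4 | 1.797 | 11.963 | 0.9705 | 0.0111 | 5.8 | 4.1 |
| 1/2 | 1.635 | 8.250 | 0.9709 | 0.0155 | 5.8 | 5.0 |
| 1 | 1.468 | 5.675 | 0.9708 | 0.0219 | 5.8 | 6.3 |
| 2 | 1.318 | 3.937 | 0.9704 | 0.0314 | 5.9 | 8.4 |

*Table 2: Predictions of the model in Eq. (2.7) for $\widehat N_\star=52$. Each additional e-folding raises $n_{\rm s}$ by $|a_{\rm s}|$.*

The first row reproduces the no-scale result of Ref. [3], which lies $3.4$ standard deviations below the central value in Eq. (3.13b). In the last four rows $\beta$ changes by a factor of eight, while $n_{\rm s}$ changes by only $5\cdot10^{-4}$. These values lie within *both* 68% intervals of Eq. (3.13). The corresponding $r$ is allowed, and is at least ten times the sensitivity of about $10^{-3}$ targeted by forthcoming experiments [4].

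For these four rows $\phi_\star\leq1$ holds once $c_R\geq12$. By comparison, Ref. [3] needs $c_R\gtrsim76$ for $n=0$ and $c_R\gtrsim900$ in its examples with enhanced $r$, and Ref. [5] needs $c_R\gtrsim800$. As in Ref. [3], the canonical field is transplanckian, e.g. $\widehat\phi_\star\simeq7.0$ for $\beta=1/2$.

The model is also less sensitive to the operator $k_{S\Phi}|S|^2|\Phi|^2$ of Ref. [3], which violates (a). This operator divides $\widehat V_{\rm IG}$ by $1-k_{S\Phi}x/c_R$. To first order it changes $\sigma$ by the fraction $k_{S\Phi}\,x(x-1)/(2c_R)$. At $x_\star$ this is $2.8\cdot10^3\,k_{S\Phi}/c_R$ for $\beta=0$, but only $30\,k_{S\Phi}/c_R$ for $\beta=1/2$.

## 5. Effective Cut-off Scale

Eq. (2.7) contains all powers of $c_R\Phi^2$, so one might expect a low UV cut-off $\Lambda_{\rm UV}$. We show that $\Lambda_{\rm UV}$ is Planckian for the whole class, in the usual sense that no tree-level vertex is suppressed by a parametrically lower scale. The argument covers all four real scalars and vertices of every order, both in the vacuum and during IGI.

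### 5.1 Kinetic Terms

At energies $E$ above the masses, the kinetic terms give two-body amplitudes of order $E^2$ times the Kähler curvature [21]. Higher-point amplitudes also involve its covariant derivatives. By Eq. (2.5), the Kähler manifold is the same for all our models and contains no parameter. It is also invariant under shifts of $\rho$, so these quantities are fixed numbers along the entire trough.

The curvature is bounded away from the trough as well. In the disk variable $z$, after a holomorphic rescaling of $S$, the Kähler potential is equivalent to $-3\ln(1-|z|^2)+\ln\left(1+|S|^2/(1-|z|^2)\right)$. An $SU(1,1)$ isometry moves any point to $z=0$ while preserving $u$. There

$$K=\ln(1+|S|^2)+(3+p)|z|^2+\tfrac12(3+2p-p^2)|z|^4+\cdots,\qquad p=\frac{|S|^2}{1+|S|^2}.\tag{5.1}$$

The independent non-zero curvature components in a unitary frame are

$$R_{S\bar SS\bar S}=2,\qquad R_{z\bar zS\bar S}=1-\frac{12}{(3+p)^2},\qquad R_{z\bar zz\bar z}=-\frac{2(3+2p-p^2)}{(3+p)^2}.\tag{5.2}$$

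None exceeds $2$ in modulus for $0\leq p<1$. By contrast, the constant quartic coefficient $k_S$ of Ref. [3] gives $R_{S\bar SS\bar S}=8k_Sx-2/3$ along the trough, which grows with the inflaton.

### 5.2 Potential Terms

From $|\tau|\leq1$ and Eq. (3.8) we have, for complex $y$ with $|y|\leq\kappa$,

$$|C_t(\rho+y)|\geq C_t(\rho)\,e^{-\kappa}\cos\kappa.\tag{5.3}$$

Since $e^{2\kappa}/\cos^2\kappa<11$, Eq. (3.6) implies $|U_{,\chi}(\rho+y)|\leq11\,U_{,\chi}(\rho)$. The circle $|y|=\kappa$ has unit radius in the canonical field. Cauchy's estimate therefore gives, at any point of the trough,

$$U(\widehat\phi+\widehat{\delta\phi})=U+U'\,\widehat{\delta\phi}\left(1+\sum_{l\geq1}c_l\,\widehat{\delta\phi}^{\,l}\right),\qquad|c_l|\leq\frac{11}{l+1}.\tag{5.4}$$

Because $U$ is holomorphic, the same series gives its dependence on $\vartheta$. The full potential in Eq. (3.3) is a quadratic form in $mU$ and $mU_{,\chi}$, whose coefficients are parameter-free functions of $\vartheta$ and $u$. Each vertex is therefore bounded by a model-independent number times $m^2(U^2+U'^2)$. This factor is of order $\widehat H^2$ during IGI, and of the order of the inflaton mass squared in the vacuum.

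No enhancement by $c_R$ or $\beta$ occurs, and we conclude that $\Lambda_{\rm UV}\sim m_{\rm P}$. Eq. (5.4) also shows that the higher slow-roll parameters are suppressed by increasing powers of $\sigma$, uniformly over the class.

## 6. Conclusions

We classified the SUGRA models of IGI that share the superpotential of Ref. [3] and properties (a)–(c) of its no-scale version. They are given by Eq. (2.3), with one model for each admissible conformal map. With the stabilizer of Eq. (2.4), all of them have a non-negative potential, a globally stable trough and a Planckian cut-off. Although the class contains a free function, it is falsifiable: it requires $r\gtrsim10^{-3}$ and obeys Eq. (4.4). For complete, simply connected inflaton manifolds with variable curvature between $-2/3$ and $0$, the bound on $r$ weakens by at most a factor of about four.

The member in Eq. (2.7) gives $n_{\rm s}\simeq0.97$ and $r\simeq0.01-0.03$ for $\beta$ of order unity. It needs neither the adjustment of $n$ and $k_{S\Phi}$ made in Ref. [3] nor the low cut-off of Ref. [5]. The symmetries do not select this particular map, and its origin in a UV theory remains open.
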